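\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BH}{\mathbf H}
\newcommand{\BG}{\mathbf G}
\newcommand{\BV}{\mathbf V}
\newcommand{\bh}{\mathbf h}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\GH}{\mathfrak H}
\newcommand{\gm}{\mathfrak m_{a.c.}}
\newcommand{\tL}{\mathrm L}
\newcommand{\tH}{\mathrm H}
\newcommand{\La}{\Lambda}
\newcommand{\vare}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

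\title[Spectrum of operators with narrowing valleys]
{On the absolutely continuous spectrum of Schr\"odinger operators
with narrowing valleys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"odinger operators are considered whose potential grows at
infinity except in finitely many valleys, which may become ever
narrower and deeper. The main example is the regular version of
Smilansky's model, due to Barseghyan and Exner. Its spectrum was
known as a set, and its absolute continuity was an open question. We
prove, in any dimension, that such operators have no singular
continuous spectrum, we compute the multiplicity of the absolutely
continuous spectrum, and we show that the wave operators are
complete. Each non-positive eigenvalue of the transverse operator in
a narrowing valley produces exactly one branch of a.c.\ spectrum. The
results apply also to the potentials
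$|xy|^p-\lambda(x^2+y^2)^{p/(p+2)}$ and to the supermembrane toy
model. Unlike Smilansky's original model, the regular one can have
arbitrarily many embedded eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
This paper deals with Schr\"odinger operators whose potential
confines the particle everywhere except along several half-lines. The
leading example is the family
\begin{equation}\label{int.reg}
\BH_\lambda=-\Delta+\omega^2y^2-\lambda y^2U(xy)
\end{equation}
in $\tL^2(\R^2)$. Here $\omega>0$, $\lambda\ge0$, and $U$ is a
bounded real function with compact support. The last term creates a
valley along the $y$-axis, of width about $|y|^{-1}$ and of depth
about $y^2$. Barseghyan and Exner \cite{BE1} introduced this family
as a regular counterpart of Smilansky's model \cite{Sm} of an
irreversible quantum system, where the coupling term is a multiple of
$y\,\delta(x)$.

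The behaviour of $\BH_\lambda$ is governed by the operator
\begin{equation}\label{int.L}
L_\lambda=-d^2/dt^2+\omega^2-\lambda U(t)
\end{equation}
in $\tL^2(\R)$. By \cite{BE1,BE2}, where $U$ is non-negative and has
a bounded derivative, the essential spectrum of $\BH_\lambda$ is
$[\omega,\infty)$, $[0,\infty)$ or $\R$, according to whether
$\inf\sigma(L_\lambda)$ is positive, zero or negative. A similar
transition, starting from a discrete spectrum, was found in
\cite{EB,BEKT} for the modification
\begin{equation}\label{int.p}
-\Delta+|xy|^p-\lambda(x^2+y^2)^{p/(p+2)}
\end{equation}
of an operator studied by Simon \cite{Si}. An older example is the
supermembrane toy model of de Wit, L\"uscher and Nicolai \cite{dWLN},
\begin{equation}\label{int.toy}
-\Delta+x^2y^2+x\varsigma_1-y\varsigma_2,
\end{equation}
where $\varsigma_1,\varsigma_2$ are Pauli matrices. Its spectrum is
$[0,\infty)$. It is usually called continuous, although what is meant
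is that it is essential, cf.\ \cite{Lu}.

These results come from singular sequences and variational estimates,
which locate the spectrum but do not reveal its type. For Smilansky's
original model much more is known. Naboko and Solomyak \cite{NS}
found its absolutely continuous spectrum together with the
multiplicity, and their results were carried over to two oscillators
in \cite{ES} and to a $\delta'$-coupling in \cite{EL}. All these
proofs use the point character of the interaction, which reduces the
problem exactly to a recurrence system. Whether the models with
regular valleys have absolutely continuous spectrum is one of the
open questions in Exner's survey \cite{Ex}. As far as we know, it has
not even been proved that the spectrum born at the transition in
\eqref{int.reg} or \eqref{int.p} has a continuous component.

\vskip0.2cm
We answer this question for a class of operators in any dimension
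which contains all three examples. For an operator $L$, let $n(E;L)$
be the number of its negative eigenvalues if $E<0$, and of its
non-positive eigenvalues if $E>0$. For the family \eqref{int.reg} our
main result, Theorem~\ref{main}, gives
\begin{gather}
\sigma_{s.c.}(\BH_\lambda)=\emptyset,\qquad
\sigma_{a.c.}(\BH_\lambda)=\sigma_{ess}(\BH_\lambda),\label{int.1}\\
\gm(E;\BH_\lambda)=\gm(E;\BH_0)+2n(E;L_\lambda),\qquad a.e.\ E\in\R,
\label{int.2}
\end{gather}
for all $\lambda$. Here $\gm$ denotes the multiplicity of the a.c.\
spectrum, and $\gm(E;\BH_0)$ is twice the number of odd multiples of
$\omega$ in $(0,E)$. Thus, as $\lambda$ grows, there is a new
transition each time an eigenvalue of $L_\lambda$ passes through zero.
We also prove asymptotic completeness.

The spectrum of $\BH_\lambda$ below zero is purely absolutely
continuous. Above zero it need not be so: Theorem~\ref{main.p} shows
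that there can be any number of embedded eigenvalues. In Smilansky's
model there are none, see \cite[Theorem 5.2]{NS}.

\bigskip
The plan of the proof is that of Naboko and Solomyak. One expands a
solution in transverse modes and finds a one-dimensional auxiliary
operator that governs the coefficients up to a compact error. The
multiplicity is then read off from the rank of the jump of a bordered
resolvent. Two things have to be changed for a regular valley. First,
differentiation along the valley couples all transverse modes, and
this coupling is not of short range. We remove it by passing to
suitable orthogonal coordinates. Second, no exact formula for the
resolvent is available. We replace it by a two-sided estimate of the
jump, which is enough to determine the rank.

Some other ingredients are also borrowed. The compactness and
bootstrap argument in weighted spaces is Agmon's \cite{Ag}. The
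comparison of a narrowing region with a half-line was used for
Neumann horns by Davies and Simon \cite{DS}, and the inverted
oscillator appears in Guarneri's adiabatic picture of Smilansky's
model \cite{G}. In a special case our coordinates reduce to the
parabolic coordinates of \cite{Lu}. Scattering in the BFSS matrix
model, of which \eqref{int.toy} is a simplified version, is treated
in the recent preprint \cite{Q}. That operator is non-negative, so
the regime in which the spectrum fills $\R$ does not arise there.

\vskip0.2cm
Sections \ref{sa} -- \ref{red} are preparatory. The results are
stated in Section~\ref{spec} and proved in Sections \ref{res} --
\ref{pp}. Section~\ref{conc} contains further examples and the
questions left open. The proof of a one-dimensional statement is
postponed to Appendix~\ref{ap}.

We write $\langle X\rangle=(1+|X|^2)^{1/2}$. The space $\tL^2_\nu$
has the norm $\|u\|_\nu=\|\langle X\rangle^\nu u\|$; on the half-line
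$r>1$ the weight is $r^\nu$. Scalar products are linear in the first
argument. We fix a smooth non-increasing function $\xi$ that equals
$1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\section{The self-adjoint operator $\BH$}\label{sa}
\subsection{Potentials with valleys.}
Let $\GH=\tL^2(\R^{n+1};\C^l)$, $n\ge1$. We consider
$\BH=-\Delta+V$, where $V$ is a measurable, polynomially bounded
function whose values are Hermitian matrices.

A \emph{valley} consists of a point $O$, a unit vector $e$, an
exponent $\beta\in[0,1]$ and a Hermitian matrix function $W$ on
$\R^n$. Write $X=O+se+\tau$ with $\tau\in e^\perp\cong\R^n$. For $s>1$
put
\[
t=s^\beta\tau,\qquad \wt V=V-s^{2\beta}W(t),\qquad
\Gamma(\delta)=\{s>1,\ |t|<\delta s\}.
\]
The valley is \emph{narrowing} if $\beta>0$. We suppose that finitely
many valleys are given, that for small $\delta$ their sets
$\Gamma(\delta)$ are disjoint outside a ball, and that the following
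conditions hold.

\vskip0.1cm
(V1) Each $W$ is polynomially bounded, and $W+C_0\ge1$ for some
$C_0\ge0$. As $|t|\to\infty$, the lowest eigenvalue of $W(t)$ has a
positive lower limit if $\beta>0$, and tends to $+\infty$ if
$\beta=0$.

(V2) For each valley and each $\vare>0$ there is $\delta>0$ such that
$\wt V\ge-\vare s^{2\beta}(W+C_0)$ in $\Gamma(\delta)$ for large $s$.

(V3) For each $\delta>0$ the lowest eigenvalue of $V(X)$ tends to
$+\infty$ as $X\to\infty$ outside the union of the sets
$\Gamma(\delta)$.

(V4) There are $\rho\in(1,2]$ and $N$ such that for each valley
\[
\wt V=s^{2\beta-\varkappa}W_1(t)+O\bigl(s^{-\rho}\langle t\rangle^N\bigr),
\qquad s>1,
\]
where $\varkappa\ge\max(\rho,2\beta)$ and $W_1$ is polynomially
bounded. If $\beta=0$, then $W_1=0$. If $\beta>0$, then
$(W_1\phi,\phi')=0$ whenever $\phi,\phi'$ are eigenfunctions of the
\emph{transverse operator} $L=-\Delta_t+W$ with the same eigenvalue
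$\gamma\le0$.
\vskip0.1cm

The term with $W_1$ is not needed for \eqref{int.reg} and
\eqref{int.p}. Conditions (V1) -- (V3) imply that
$V\ge-C\langle X\rangle^2$.

\subsection{Self-adjointness.}
Put $\bh[w]=\|\nabla w\|^2+(Vw,w)$. Let $u,f\in\tL^2_{loc}$ and
$(\BH-\La)u=f$ in the sense of distributions. Then $u\in\tH^2_{loc}$,
and for every real Lipschitz function $\theta$ with compact support
\begin{equation}\label{sa.id}
\re(f,\theta^2u)=\bh[\theta u]-\re\La\,\|\theta u\|^2
-\bigl\||\nabla\theta|\,u\bigr\|^2 .
\end{equation}
Take $\theta=\langle X\rangle^{\nu-1}\xi(|X|/M)$, use the lower bound
for $V$, and let $M\to\infty$. This gives, for any $\nu\in\R$ and
uniformly for bounded $\La$,
\begin{equation}\label{sa.grad}
\|\nabla u\|_{\nu-1}\le C\bigl(\|u\|_\nu+\|f\|_{\nu-2}\bigr).
\end{equation}

The next fact is standard.
\begin{prop}\label{sa.p}
The operator $\BH$ is self-adjoint on the domain
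$\{u\in\GH:(-\Delta+V)u\in\GH\}$.
\end{prop}
\begin{proof}
It is enough to show that $u\in\GH$ and $(\BH\pm i)u=0$ imply $u=0$.
Take $\theta=\xi(|X|/M)$. The imaginary part of the equality
$((\BH\pm i)u,\theta^2u)=0$ gives
\[
\|\theta u\|^2\le C\|\nabla u\|_{-1}\|u\|_{\tL^2(|X|>M)}.
\]
By \eqref{sa.grad} the right-hand side tends to zero as $M\to\infty$.
\end{proof}

We write $R(\La)=(\BH-\La)^{-1}$.

\section{Channels and the auxiliary operator $\CJ$}\label{aux}
In each valley choose an orthonormal system of eigenfunctions of $L$.
If $\beta>0$, it should span the spectral subspace for $(-\infty,0]$,
which is finite-dimensional by (V1). If $\beta=0$, the spectrum of $L$
is discrete and we take a complete system. A valley together with one
of these eigenfunctions is called a \emph{channel}. For a channel $j$
we denote the eigenfunction by $\phi_j$, the eigenvalue by $\gamma_j$,
and the exponent of the valley by $\beta_j$. Put
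\begin{equation}\label{aux.J}
\CJ_j=-\frac{d^2}{dr^2}+\gamma_jr^{2\beta_j},\qquad
\CJ=\bigoplus_j\CJ_j .
\end{equation}
Each $\CJ_j$ acts in $\tL^2(1,\infty)$, with the Dirichlet condition
at $r=1$. Since $\beta_j\le1$, no condition at infinity is needed. Let
\[
\Theta_j=\lim_{r\to\infty}\gamma_jr^{2\beta_j}\in[-\infty,\infty).
\]
In a narrowing valley $\Theta_j=-\infty$ if $\gamma_j<0$, and
$\Theta_j=0$ if $\gamma_j=0$. The finite numbers $\Theta_j$ are the
\emph{thresholds}. They have no finite accumulation point.

From now on $I$ is a compact interval containing no threshold, and
\[
\Pi=\{\La:\re\La\in I,\ 0\le\im\La\le1\}.
\]
A channel is \emph{open} if $\Theta_j<\min I$. Let $\CC$ be the finite
set that consists of all open channels and all channels of the
narrowing valleys. A channel in $\CC$ that is not open has
$\gamma_j=0$, and this can occur only if $I\subset(-\infty,0)$. All
estimates below are uniform in $\La\in\Pi$.

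\begin{thm}\label{aux.t}
Each $\CJ_j$ is purely absolutely continuous, and its multiplicity is
$1$ on $(\Theta_j,\infty)$ and $0$ elsewhere. Let $j\in\CC$ and
$\mu>1/2$. The resolvent $G_j(\La)$ of $\CJ_j$ extends to $\Pi$ as a
norm-continuous family of operators from $\tL^2_\mu$ to
$\tL^2_{-\mu}$. For $E\in I$ there is a bounded linear functional
$c_j$ on $\tL^2_\mu$, equal to zero if $j$ is not open, with the
following properties.

\emph{(a)} $\im(G_j(E)q,q)=w_j|c_j(q)|^2$, where $C^{-1}\le w_j\le C$.

\emph{(b)} If $c_j(q)=0$, then
$\|G_j(E)q\|_{\nu-1}\le C_\nu\|q\|_\nu$ for every $\nu>1/2$.

\emph{(c)} If $v\in\tL^2$ vanishes near $r=1$ and
$(\CJ_j-E)v=q\in\tL^2_1$, then $v=G_j(E)q$ and $c_j(q)=0$.

\emph{(d)} If $j$ is open, the equation
$-h''+\gamma_jr^{2\beta_j}h=\La h$ has a solution $h_j(r;\La)$ such
that $h_j,h_j'$ are continuous in $\La\in\Pi$, $|h_j|\le C$ and
$|h_j'|\le Cr$. It belongs to $\tL^2$ if and only if $\im\La>0$, and
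\[
(G_j(E)q)(r)=\bigl(c_j(q)+o(1)\bigr)h_j(r;E),\qquad r\to\infty .
\]
\end{thm}
See Appendix~\ref{ap} for the proof.

\section{Reduction to a finite system of ODE}\label{red}
\subsection{Orthogonal coordinates.}
Fix a valley and put
\[
r=(s^2-\beta|\tau|^2)^{1/2},\qquad
g=|\nabla r|^2=\frac{s^2+\beta^2|\tau|^2}{r^2},\qquad
a=(s^{n\beta-1}r)^{1/2}.
\]
The map $X\mapsto(r,t)$ is a diffeomorphism of the region
$D=\{s>0,\ s^2-\beta|\tau|^2>1\}$ onto $(1,\infty)\times\R^n$. Direct
differentiation gives
\begin{gather}
\nabla r\cdot\nabla t_i=0,\qquad
\nabla t_i\cdot\nabla t_k=s^{2\beta}\delta_{ik}+\beta^2s^{-2}t_it_k,
\label{red.metr}\\
dr\,dt=a^2g\,dX,\qquad \dv(a^2\nabla r)=0.\label{red.vol}
\end{gather}
Since $|\tau|\le r^{-\beta}|t|$ in $D$, we also have
\begin{gather}
0\le g-1\le2r^{-2-2\beta}|t|^2,\qquad
0\le s^{2\beta}-r^{2\beta}\le r^{-2}|t|^2,\label{red.est}\\
C^{-1}r\le\langle X\rangle\le Cr\langle t\rangle.\notag
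\end{gather}
By \eqref{red.metr} and \eqref{red.vol}, for a function $w(r,t)$
\begin{equation}\label{red.lap}
a^{-1}\Delta(aw)=g\,\p_r^2w+s^{2\beta}\Delta_tw+\mathcal Rw,
\end{equation}
where
\[
\mathcal Rw=\frac{\beta^2}{s^2}\sum_{i,k}t_it_k\p_{t_i}\p_{t_k}w
+\frac{\beta((n+1)\beta-2)}{s^2}\,t\cdot\nabla_tw+\frac{\Delta a}{a}\,w
\]
and $|\Delta a|\le Cgr^{-2}a$. The point of this change of variables
is that \eqref{red.lap} contains neither mixed derivatives in $r$ and
$t$ nor a first derivative in $r$.

Let $\CB_\alpha$ be the class of $\C^l$-valued functions $b(r,t)$ such
that
\[
\sup_{r>1}\,r^\alpha\|\langle t\rangle^Mb(r,\cdot)\|_{\tL^2(\R^n)}<\infty
\qquad\text{for all }M.
\]
For a function $v(r)$ define $[b]v=abv$ in $D$ and $[b]v=0$ outside
$D$. The adjoint operator is
\[
([b]^*u)(r)=\int_{\R^n}(u,b)_{\C^l}\,(ag)^{-1}dt .
\]
By \eqref{red.vol} and \eqref{red.est}, if $b\in\CB_\alpha$, then both
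$[b]$ and $[b]^*$ are bounded from $\tL^2_\nu$ to
$\tL^2_{\nu+\alpha}$ for every $\nu$. In $D$, outside the set
$\Gamma(\delta)\cap\{r>R\}$, we have $r\le C\langle t\rangle$. This
gives the following localization property.

\vskip0.1cm
(L) If $b\in\CB_0$ and $\zeta$ is a bounded function vanishing on
$\Gamma(\delta)\cap\{r>R\}$, then $\zeta b\in\CB_\alpha$ for all
$\alpha$.

\subsection{Equations for the channel components.}
Let $j$ be a channel. By (V4) the equation
$(L-\gamma_j)\psi_j=-W_1\phi_j$ has a solution in $\tL^2$; we take
$\psi_j=0$ if $W_1=0$. By (V1), $W-\gamma_j$ is uniformly positive
near infinity. The identity \eqref{sa.id} for $L$, with polynomial
weights, therefore shows that $\phi_j$ and $\psi_j$ belong to all the
spaces $\tL^2_\nu$. By the equations, so do their derivatives up to
order two. Put
\begin{gather*}
\Phi_j=(1-\xi(r/2))\bigl(\phi_j(t)+r^{-\varkappa}\psi_j(t)\bigr),\qquad
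b_j=-2\p_r\Phi_j,\\
T_j=[\Phi_j],\qquad S_j=[g\Phi_j]^*.
\end{gather*}
Then $b_j,\p_rb_j\in\CB_{\rho+1}$. We regard $S_ju$ as the component
of $u$ in the channel $j$. It vanishes for $r<2$. For any channels
$i,j$ and any $\nu$,
\begin{equation}\label{red.orth}
S_jT_i-\delta_{ij}\ \text{ and }\ T_j^*T_i-\delta_{ij}\
\text{ are bounded from }\tL^2_\nu\text{ to }\tL^2_{\nu+\rho}.
\end{equation}
Indeed, within one valley these are operators of multiplication by
functions $O(r^{-\rho})$, and for different valleys we use (L).

\begin{lem}\label{red.l1}
There is a function $k_j(\La)\in\CB_\rho$, affine in $\La$, such that
for all $v\in\tH^2_{loc}$
\begin{equation}\label{red.int}
(\BH-\La)T_jv=[g\Phi_j](\CJ_j-\La)v+[k_j(\La)]v+[gb_j]v'.
\end{equation}
\end{lem}
\begin{proof}
We omit the index $j$. By \eqref{red.lap}, the equality holds with
\[
k=(s^{2\beta}L-g\gamma r^{2\beta})\Phi+\wt V\Phi
-g\p_r^2\Phi-\mathcal R\Phi+\La(g-1)\Phi .
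\]
The last three terms lie in $\CB_2$. By \eqref{red.est} and the
definition of $\psi$, the first term equals
$-r^{2\beta-\varkappa}W_1\phi$ modulo $\CB_2$. By (V4), the second
one equals $s^{2\beta-\varkappa}W_1\phi$ modulo $\CB_\rho$. Finally,
$s^{2\beta-\varkappa}-r^{2\beta-\varkappa}=O(r^{-2}|t|^2)$, because
$\varkappa\ge2\beta$.
\end{proof}

\begin{lem}\label{red.l2}
Let $\La\in\Pi$, $u\in\tL^2_{\nu-\rho}$ and
$(\BH-\La)u=f\in\tL^2_\nu$. Then
\begin{equation}\label{red.ode}
(\CJ_j-\La)S_ju=q_j:=T_j^*f-[k_j(\overline\La)]^*u+([gb_j]^*u)',
\end{equation}
and
\begin{equation}\label{red.q}
\|q_j\|_\nu\le C\bigl(\|f\|_\nu+\|u\|_{\nu-\rho}\bigr).
\end{equation}
On the set of such solutions, $q_j\in\tL^2_\nu$ depends continuously
on $(\La,f,u)\in\Pi\times\tL^2_\nu\times\tL^2_{\nu-\rho}$.
\end{lem}
\begin{proof}
For $\eta\in C_0^\infty(1,\infty)$ the functions $T_j\eta$,
$\nabla T_j\eta$ and $\BH T_j\eta$ belong to all weighted spaces.
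Inserting the cut-off $\xi(|X|/M)$ and letting $M\to\infty$, we get
$(f,T_j\eta)=(u,(\BH-\overline\La)T_j\eta)$. Together with
\eqref{red.int} this is \eqref{red.ode}.

Next, $[gb_j]^*u=\int(u,b_j)a^{-1}dt$. Since
$\p_r=g^{-1}\nabla r\cdot\nabla$, we have $|\p_ru|\le|\nabla u|$ and
$|\p_ra|\le Ca$. Hence
\[
\|([gb_j]^*u)'\|_\nu\le
C\bigl(\|u\|_{\nu-\rho-1}+\|\nabla u\|_{\nu-\rho-1}\bigr),
\]
and \eqref{red.q} follows from \eqref{sa.grad}. For the continuity,
apply \eqref{sa.grad} to the difference of two solutions.
\end{proof}

\subsection{Estimate of the remaining modes.}
The finitely many components $S_ju$, $j\in\CC$, control the whole
solution.
\begin{lem}\label{red.l3}
Let $\La\in\Pi$, $\nu\in\R$, $u\in\tL^2_{\nu-1}$ and $(\BH-\La)u=f$.
Then
\begin{equation}\label{red.cl}
\|u\|_\nu\le C_\nu\Bigl(\sum_{j\in\CC}\|S_ju\|_\nu+\|f\|_\nu
+\|u\|_{\nu-1}\Bigr).
\end{equation}
In particular, $u\in\tL^2_\nu$ if the right-hand side is finite.
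\end{lem}
\begin{proof}
1. Fix a valley. In steps 1 and 2 the sums run over those channels of
$\CC$ that belong to it. We claim that for small $\delta$ and large
$R$
\begin{equation}\label{red.form}
\bh[w]-E\|w\|^2\ge c\|r^\beta w\|^2-C\sum_j\|r^\beta S_jw\|^2,
\qquad c>0,
\end{equation}
for all $E\in I$ and all compactly supported $w\in\tH^1$ that vanish
outside $\Gamma(\delta)\cap\{r>R\}$.

On this set $s/r$, $g$ and $a^2r^{-n\beta}$ are equal to
$1+O(\delta^2)$. By \eqref{red.metr},
$|\nabla w|^2\ge s^{2\beta}|\nabla_tw|^2$. Put
$\wt w=r^{-n\beta/2}w$, and let $\ell$ be the quadratic form of $L$.
Given $\vare>0$, condition (V2) and the bound $W+C_0\ge1$ yield, for
small $\delta$ and large $R$,
\[
\bh[w]\ge\int r^{2\beta}\Bigl((1-\vare)\,\ell[\wt w(r,\cdot)]
-\vare\|\wt w(r,\cdot)\|^2\Bigr)dr .
\]
Let $\gamma_*$ be the bottom of the spectrum of $L$ on the orthogonal
complement of the functions $\phi_j$. Then
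\[
\ell[\wt w]\ge\gamma_*\|\wt w\|^2-C\sum_j|(\wt w,\phi_j)|^2,\qquad
|(\wt w,\phi_j)-S_jw|\le\vare\|\wt w\|
\]
for each $r$, after a further decrease of $\delta$ and increase of
$R$. If $\beta>0$, then $\gamma_*>0$, and $|E|\le\vare r^{2\beta}$ for
large $R$. If $\beta=0$, then $\gamma_*>\max I$. In both cases a small
$\vare$ gives \eqref{red.form}.

2. Put $\zeta=\xi(2|t|/(\delta s))\,(1-\xi(r/R))$, so that
$|\nabla\zeta|\le Cr^{\beta-1}$. Use \eqref{sa.id} and
\eqref{red.form} with $\theta=r^{\nu-\beta}\zeta\,\xi(r/M)$ and
$w=\theta u$. We have $|\nabla\theta|\le C\langle X\rangle^{\nu-1}$
uniformly in $M$. The operator $S_j$ commutes with functions of $r$,
so (L) gives
\[
\|r^\beta S_j(\theta u)\|\le\|S_j(\zeta u)\|_\nu
\le\|S_ju\|_\nu+C\|u\|_{\nu-1}.
\]
Also $|(f,\theta^2u)|\le C\|f\|_\nu\|r^\beta\theta u\|$. Letting
$M\to\infty$, we find that $\|\zeta u\|_\nu$ is bounded by the
right-hand side of \eqref{red.cl}.

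3. Take one $\delta$ for all valleys. Choose a function $\zeta_0$ with
bounded gradient that vanishes in the sets $\Gamma(\delta/4)$ and in a
large ball, and equals $1$ outside the sets $\Gamma(\delta/2)$ and a
larger ball. This is possible since $\beta\le1$. By (V3) we may assume
that $V-\max I\ge1$ on its support. Apply \eqref{sa.id} with
$\theta=\langle X\rangle^\nu\zeta_0\,\xi(|X|/M)$. The norm of $u$ over
the support of $\nabla\zeta_0$ has been estimated in step 2, apart
from a bounded set, where the term $\|u\|_{\nu-1}$ suffices. Hence
$\|\zeta_0u\|_\nu$ obeys the same bound, and \eqref{red.cl} follows.
\end{proof}

\section{Spectrum of the operator $\BH$}\label{spec}
\subsection{Results.}
Define $T\{v_j\}=\sum_jT_jv_j$. This operator is bounded. Indeed, a
narrowing valley has finitely many channels, and in the other valleys
$\Phi_j=(1-\xi(r/2))\phi_j$ with orthonormal $\phi_j$.

\begin{thm}\label{main}
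Let the conditions \emph{(V1) -- (V4)} be satisfied.

\emph{1.} The operator $\BH$ has no singular continuous spectrum. Its
eigenvalues can accumulate only at thresholds. Those that are not
thresholds have finite multiplicity, and their eigenfunctions belong
to all the spaces $\tL^2_\nu$.

\emph{2.} We have
$\sigma_{a.c.}(\BH)=\sigma_{ess}(\BH)=\sigma(\CJ)$ and
\begin{equation}\label{main.mult}
\gm(E;\BH)=\gm(E;\CJ)=\#\{j:\Theta_j<E\},\qquad a.e.\ E\in\R.
\end{equation}

\emph{3.} The wave operators
\[
\Omega_\pm=(s)\text{-}\!\!\lim_{\mathsf t\to\pm\infty}
e^{i\mathsf t\BH}\,T\,e^{-i\mathsf t\CJ}
\]
exist and are isometric. The range of each of them is the orthogonal
complement of the eigenvectors of $\BH$.
\end{thm}

\begin{cor}\label{main.cor}
Theorem~\ref{main} applies to the operators \eqref{int.reg},
\eqref{int.p} with $p>0$ and $\lambda\ge0$, and \eqref{int.toy}. For
\eqref{int.reg} the equalities \eqref{int.1} and \eqref{int.2} hold.
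For \eqref{int.p} the multiplicity of the a.c.\ spectrum is
\[
4\,n\bigl(E;\,-d^2/dt^2+|t|^p-\lambda\bigr).
\]
For \eqref{int.toy} it is $4$ on $(0,\infty)$.
\end{cor}

The next result concerns the point spectrum of the regular model.
\begin{thm}\label{main.p}
\emph{1.} The operator \eqref{int.reg} has no negative eigenvalues.

\emph{2.} Let $U\ge0$ be even and not a.e.\ zero. For every $K$ there
is an interval of values of $\lambda$ for which
$\sigma_{a.c.}(\BH_\lambda)=\R$ and $\BH_\lambda$ has at least $K$
eigenvalues in $[0,\omega)$, counted with multiplicity.
\end{thm}

\subsection{Proof of Corollary~\ref{main.cor}.}
In all three cases the valleys are the four coordinate half-axes.

For \eqref{int.reg}, the half-axes of $y$ have $\beta=1$, $t=xy$,
$L=L_\lambda$ and $\wt V=0$. The half-axes of $x$ have $\beta=0$,
$W=\omega^2t^2$ and $\wt V=-\lambda t^2U(\pm st)=O(s^{-2})$. If
$X\to\infty$ outside the sets $\Gamma(\delta)$, then $|y|\to\infty$ and
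$|x|\ge\delta$, so that eventually $V=\omega^2y^2$. Thus (V1) -- (V4)
hold with $\rho=2$ and $W_1=0$. They also hold if the last term of
\eqref{int.reg} is cut off to a strip $|x|\le a_0$, as in \cite{BE1}.

For \eqref{int.p} we have $\beta=p/(p+2)$, $W=|t|^p-\lambda$ and
\[
|\wt V|=\lambda\bigl((s^2+\tau^2)^\beta-s^{2\beta}\bigr)
\le\lambda s^{-2}t^2 .
\]
This gives (V2) and (V4). Condition (V3) follows from the bound
$V\ge s^{2\beta}(|t|^p-2\lambda)$, where $s=\max(|x|,|y|)$.

For \eqref{int.toy} we have $\beta=1/2$. On the positive half-axis of
$x$,
\[
W=t^2+\varsigma_1,\qquad \wt V=-s^{-1/2}t\varsigma_2,
\]
and the other half-axes are similar. The only non-positive eigenvalue
of $L$ is $0$. It is simple and its eigenfunction is even. So (V4)
holds with $W_1=-t\varsigma_2$ and $\varkappa=\rho=3/2$. In
$\Gamma(\delta)$ we have $|\wt V|\le\delta s^{1/2}$, which gives (V2).
Finally, (V3) follows from $V\ge s(t^2-2)$, where $s=\max(|x|,|y|)$.

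It remains to count the channels in \eqref{main.mult}. \qed

\section{Proof of Theorem~\ref{main}: the singular spectrum}\label{res}
Fix $\mu\in(1/2,\rho/2)$ and put $\mu'=\rho-\mu$. Then $\mu<1$ and
$\mu<\mu'<\mu+1$.

\subsection{Eigenvalues.}
\begin{lem}\label{res.l1}
Let $E\in I$, $u\in\tL^2_{-\mu}$ and $(\BH-E)u=0$. Suppose that
$S_ju=G_j(E)q_j$ and $c_j(q_j)=0$ for all $j\in\CC$, where $q_j$ is
given by \eqref{red.ode}. Then $u$ belongs to all the spaces
$\tL^2_\nu$, and $\|u\|_\nu\le C_\nu\|u\|_{-\mu}$.
\end{lem}
\begin{proof}
Suppose that $u\in\tL^2_\nu$ with $\nu\ge-\mu$. By \eqref{red.q},
$\|q_j\|_{\nu+\rho}\le C\|u\|_\nu$, and $\nu+\rho>1/2$.
Theorem~\ref{aux.t}(b) gives $\|S_ju\|_{\nu+\rho-1}\le C\|u\|_\nu$.
Since $\rho\le2$, Lemma~\ref{red.l3} now yields
$\|u\|_{\nu+\rho-1}\le C\|u\|_\nu$. As $\rho>1$, this can be iterated.
\end{proof}

If $u$ is an eigenfunction with an eigenvalue in $I$, then
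$S_ju\in\tL^2$ and $q_j\in\tL^2_\rho$. By Theorem~\ref{aux.t}(c),
Lemma~\ref{res.l1} applies to $u$. In view of \eqref{sa.grad}, the
normalized eigenfunctions with eigenvalues in $I$ form a precompact
subset of $\GH$. Hence they span a finite-dimensional space. This
proves the statements of part 1 about eigenvalues.

\subsection{Boundary values of the resolvent.}
Let $\La\in\Pi$, $\im\La>0$, $f\in\tL^2_\mu$ and $u=R(\La)f$. Then
$S_ju\in\tL^2$, so that \eqref{red.ode} means $S_ju=G_j(\La)q_j$.
Combining Theorem~\ref{aux.t}, \eqref{red.q} and \eqref{red.cl}, we
obtain
\begin{equation}\label{res.apr}
\|u\|_{-\mu}\le C\bigl(\|f\|_\mu+\|u\|_{-\mu'}\bigr).
\end{equation}

The following lemma compares the jump of the resolvent of $\BH$ with
that of $\CJ$.
\begin{lem}\label{res.l2}
Let $\La_m\in\Pi$, $\vare_m=\im\La_m>0$ and $\La_m\to E\in I$. Suppose
that $f_m\to f$ in $\tL^2_\mu$, and that $u_m=R(\La_m)f_m$ converges
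to $u$ weakly in $\tL^2_{-\mu}$. Then $u_m\to u$ in $\tL^2_{-\mu'}$
and $(\BH-E)u=f$. Moreover, if $q_j$ corresponds to $(E,f,u)$ by
\eqref{red.ode}, then $S_ju=G_j(E)q_j$ for $j\in\CC$, and
\begin{equation}\label{res.flux}
C^{-1}\sum_{j\in\CC}|c_j(q_j)|^2\le\im(u,f)\le
C\sum_{j\in\CC}|c_j(q_j)|^2 .
\end{equation}
\end{lem}
\begin{proof}
The convergence in $\tL^2_{-\mu'}$ follows from \eqref{sa.grad},
Rellich's theorem and the inequality $\mu'>\mu$. The equation for $u$
is then clear. By Lemma~\ref{red.l2}, the functions $q_{j,m}$ that
correspond to $u_m$ converge to $q_j$ in $\tL^2_\mu$. So we can pass
to the limit in the equality $S_ju_m=G_j(\La_m)q_{j,m}$. Further,
\begin{gather*}
\vare_m\|S_ju_m\|^2=\im\bigl(G_j(\La_m)q_{j,m},q_{j,m}\bigr)
\to w_j|c_j(q_j)|^2,\\
\vare_m\|u_m\|^2=\im(u_m,f_m)\to\im(u,f).
\end{gather*}
The first inequality in \eqref{res.flux} holds because $S_j$ is
bounded. The second follows from \eqref{red.cl} with $\nu=0$, since
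$\|f_m\|$ and $\|u_m\|_{-1}$ remain bounded.
\end{proof}

\begin{prop}\label{res.lap}
If $I$ contains no eigenvalue of $\BH$, then
\begin{equation}\label{res.bound}
\|R(\La)f\|_{-\mu}\le C\|f\|_\mu,\qquad \La\in\Pi,\ \im\La>0.
\end{equation}
\end{prop}
\begin{proof}
Otherwise there are $\La_m\in\Pi$ and $f_m\to0$ in $\tL^2_\mu$ such
that $u_m=R(\La_m)f_m$ satisfies $\|u_m\|_{-\mu}=1$. Necessarily
$\im\La_m\to0$. After passing to a subsequence we are in the situation
of Lemma~\ref{res.l2} with $f=0$. By \eqref{res.apr}, $u\ne0$. By
\eqref{res.flux}, all $c_j(q_j)$ vanish. Lemma~\ref{res.l1} then shows
that $u$ is an eigenfunction, which is a contradiction.
\end{proof}

By Stone's formula, \eqref{res.bound} implies that the spectrum inside
$I$ is purely absolutely continuous. The thresholds and the
eigenvalues form a closed countable set, which cannot carry a
continuous measure. This completes the proof of part 1.

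\section{Proof of Theorem~\ref{main}: the a.c.\ spectrum}\label{ac}
\subsection{Rank of the jump.}
We use the following result of Naboko and Solomyak
\cite[Theorem 7.1]{NS}.
\begin{prop}\label{ac.ns}
Let $\mathbf A$ be a self-adjoint operator in a separable Hilbert
space, and let $\BG$ be a bounded operator with dense range. Suppose
that the strong non-tangential limit
\[
\BV(E)=\lim_{\La\to E+i0}\BG^*\bigl((\mathbf A-\La)^{-1}
-(\mathbf A-\overline\La)^{-1}\bigr)\BG
\]
exists a.e.\ on a Borel set. Then $\gm(E;\mathbf A)=\rank\BV(E)$
a.e.\ on this set.
\end{prop}
If $\BG$ is a Hilbert--Schmidt operator, the limit exists a.e.\ on
$\R$, see \cite{BiEn}. We take $\mathbf A=\BH$ and
$\BG=\langle X\rangle^{-\mu}\mathbf K$, where $\mathbf K$ is a
Hilbert--Schmidt operator with dense range. Then $\BG$ maps $\GH$
boundedly onto a dense subset of $\tL^2_\mu$.

Let $I$ contain no eigenvalues, and let $E\in I$ be a point at which
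$\BV(E)$ exists. Denote by $d$ the number of open channels. By
\eqref{res.bound}, there is a sequence $\La_m=E+i\vare_m$,
$\vare_m\downarrow0$, for which the operators
$R(\La_m):\tL^2_\mu\to\tL^2_{-\mu}$ converge weakly to some $R_+$. For
$f\in\tL^2_\mu$ let $q_j$ correspond to $(E,f,R_+f)$, and put
\[
\mathbf c(f)=\{c_j(q_j)\}_{j\text{ open}}\in\C^d .
\]
This is a bounded linear map. For $z\in\GH$ we have
\[
(\BV(E)z,z)=2i\im(R_+\BG z,\BG z).
\]
Hence $-i\BV(E)\ge0$, and by \eqref{res.flux} the kernels of $\BV(E)$
and $\mathbf c\,\BG$ coincide. Since the range of $\BG$ is dense in
$\tL^2_\mu$, we conclude that $\rank\BV(E)=\rank\mathbf c$.

It remains to show that $\mathbf c$ maps onto $\C^d$. Fix an open
channel $i$ and put $u(\La)=T_ih_i(\cdot\,;\La)$. By \eqref{red.int},
\[
(\BH-\La)u(\La)=F(\La):=[k_i(\La)]h_i+[gb_i]h_i' .
\]
By Theorem~\ref{aux.t}(d), the functions $h_i\in\tL^2_{-\mu}$ and
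$h_i'\in\tL^2_{-\mu-1}$ depend continuously on $\La\in\Pi$. Therefore
$F(\La)$ is continuous in $\tL^2_{\rho-\mu}\subset\tL^2_\mu$. For
$\im\La>0$ we have $u(\La)\in\GH$, and so $u(\La)=R(\La)F(\La)$ by
Proposition~\ref{sa.p}. Using \eqref{res.bound}, we get
$u(E)=R_+F(E)$.

Now let $j$ be any open channel. By \eqref{red.orth},
\[
S_ju(E)-\delta_{ij}h_j(\cdot\,;E)\in\tL^2 .
\]
On the other hand, Lemma~\ref{res.l2} and Theorem~\ref{aux.t}(d) give
\[
S_ju(E)=\bigl(\mathbf c(F(E))_j+o(1)\bigr)h_j(\cdot\,;E).
\]
As $h_j(\cdot\,;E)\notin\tL^2$, it follows that
$\mathbf c(F(E))_j=\delta_{ij}$.

Thus $\rank\BV(E)=d$. Countably many intervals $I$ of this kind cover
$\R$ up to a countable set, so Proposition~\ref{ac.ns} gives
\eqref{main.mult}. All thresholds lie in $\sigma(\CJ)$, and by part 1
the spectrum of $\BH$ outside $\sigma(\CJ)$ is discrete. This proves
part 2.

\subsection{Wave operators.}
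Let $I$ be as above and let $j$ be an open channel. For
$v\in\Dom\CJ_j$ the formula \eqref{red.int} gives
\[
(\BH T_j-T_j\CJ_j)v=[(g-1)\Phi_j]\CJ_jv+[k_j(0)]v+[gb_j]v' .
\]
The one-dimensional version of \eqref{sa.grad} bounds
$\|v'\|_{-\mu-1}$ in terms of $\|v\|_{-\mu}$ and
$\|\CJ_jv\|_{-\mu}$. Hence $T_jv\in\Dom\BH$ and
\[
\|(\BH T_j-T_j\CJ_j)v\|_\mu\le
C\bigl(\|v\|_{-\mu}+\|\CJ_jv\|_{-\mu}\bigr).
\]
So $\BH T_j-T_j\CJ_j=\langle X\rangle^{-\mu}B$, where $B$ is
$\CJ_j$-bounded. By the resolvent bounds of Theorem~\ref{aux.t} and
Proposition~\ref{res.lap}, the operator $B$ is $\CJ_j$-smooth on $I$
in the sense of Kato, and $\langle X\rangle^{-\mu}$ is $\BH$-smooth on
$I$. The Kato--Lavine theorem \cite[\S4.5]{Y} states that under these
conditions the limits of
$e^{i\mathsf t\BH}T_je^{-i\mathsf t\CJ_j}v$ exist for all $v$ with
spectral support inside $I$. Such vectors, for all $I$ and $j$, span a
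dense set. Therefore $\Omega_\pm$ exist.

Let $v$ have finitely many non-zero components, and put
$v_{\mathsf t}=e^{-i\mathsf t\CJ}v$. Since $\CJ$ is absolutely
continuous and each $r^{-\rho}(\CJ_j+i)^{-1}$ is compact,
$\|v_{\mathsf t}\|_{-\rho}\to0$. By \eqref{red.orth},
$\|Tv_{\mathsf t}\|\to\|v\|$. Thus $\Omega_\pm$ are isometric.

The range of $\Omega_\pm$ reduces $\BH$, and the part of $\BH$ in it
is unitarily equivalent to $\CJ$. By \eqref{main.mult}, this part and
$\BH$ itself have the same a.c.\ multiplicity, which is finite a.e.
Multiplicities add under orthogonal sums, so the range is the whole
a.c.\ subspace. Together with part 1 this gives part 3. \qed

\section{Proof of Theorem~\ref{main.p}}\label{pp}
1. We use a virial argument of Weidmann's type \cite{W}. Let
$\BH_\lambda u=Eu$ with $E<0$ and $\|u\|=1$. The number $E$ is not a
threshold, so $yu$ and $\nabla u$ belong to $\tL^2$ by
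Theorem~\ref{main} and \eqref{sa.grad}. Introduce the forms
\[
\mathbf a_1[u]=\|u_x\|^2+\int y^2(\omega^2-\lambda U(xy))|u|^2\,dx\,dy,
\qquad \mathbf a_2[u]=\|u_y\|^2 .
\]
The map $(x,y)\mapsto(x/\kappa,\kappa y)$ preserves $xy$. Hence
$u_\kappa(x,y)=u(x/\kappa,\kappa y)$ is an eigenfunction of the form
$\kappa^2\mathbf a_1+\kappa^{-2}\mathbf a_2$ with the same eigenvalue
$E$. Test the equation for $u_\kappa$ with $u$, test the equation for
$u$ with $u_\kappa$, and subtract:
\[
(\kappa^2-1)\,\mathbf a_1[u_\kappa,u]
+(\kappa^{-2}-1)\,\mathbf a_2[u_\kappa,u]=0 .
\]
Dividing by $\kappa^2-1$ and letting $\kappa\to1$, we get
$\mathbf a_1[u]=\mathbf a_2[u]$. Then $E=2\|u_y\|^2\ge0$, which is a
contradiction.

\vskip0.2cm
2. The bottom of the spectrum of $L_\lambda$ on odd functions is
continuous in $\lambda$. It equals $\omega^2$ for $\lambda=0$ and
tends to $-\infty$ as $\lambda\to\infty$. Let $\lambda_*$ be its first
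zero. Then $L_{\lambda_*}$ has an odd eigenfunction with eigenvalue
$0$, and its ground state, which is even, has a negative eigenvalue.
Take $\lambda<\lambda_*$ close to $\lambda_*$. Then $L_\lambda$ still
has a negative eigenvalue, so $\sigma_{a.c.}(\BH_\lambda)=\R$. All
eigenfunctions of $L_\lambda$ with non-positive eigenvalues are even.

The operator $\BH_\lambda$ commutes with the reflection $x\mapsto-x$.
For each channel with $\Theta_j<\omega$, the range of $T_j$ consists
of functions that are even in $x$. By part 3 of Theorem~\ref{main},
the odd part of $\BH_\lambda$ has pure point spectrum in
$(-\infty,\omega)$.

Let $j$ be a channel of $\BH_{\lambda_*}$ that corresponds to the odd
eigenfunction. Fix a normalized $v\in C_0^\infty(1,2)$ and put
\[
u_M=T_j\bigl(M^{-1/2}v(r/M)\bigr),\qquad M=2^m .
\]
These functions are odd in $x$ and have disjoint supports. By
\eqref{red.orth} and \eqref{red.int}, $\|u_M\|\to1$ and
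$\|\BH_{\lambda_*}u_M\|\to0$. So $K$ of them span a space on which
$\|\BH_{\lambda_*}u\|\le\omega\|u\|/2$. Since $y^2u_M\in\tL^2$, for
$\lambda$ close to $\lambda_*$ we have $\|\BH_\lambda u\|<\omega\|u\|$
for all non-zero $u$ in this space. Hence the spectral subspace of the
odd part for $(-\omega,\omega)$ has dimension at least $K$. It is
spanned by eigenfunctions, and by part 1 their eigenvalues are
non-negative. \qed

\section{Concluding remarks}\label{conc}
Theorem~\ref{main} covers other operators as well. The last term in
\eqref{int.reg} may be replaced by a finite sum
$-y^2\sum_k\lambda_kU_k((x-x_k)y)$ with distinct $x_k$. Each $k$ gives
two valleys, and the last term in \eqref{int.2} becomes the sum of the
corresponding terms.

For Simon's operator in a constant electric field,
\[
-\Delta+x^2y^2+F_1x+F_2y,
\]
the conditions are checked as for \eqref{int.toy}. The spectrum is
discrete if and only if $|F_1|<1$ and $|F_2|<1$. In general the a.c.\
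spectrum has multiplicity
$\sum_{k=1,2}n(E;\,-d^2/dt^2+t^2-|F_k|)$.

An example in three dimensions is
\[
-\Delta+x^2y^2+y^2z^2+z^2x^2-\lambda(x^2+y^2+z^2)^{1/2}.
\]
It has six valleys with $\beta=1/2$, $W=|t|^2-\lambda$ and
$\wt V=O(s^{-2}\langle t\rangle^4)$. The multiplicity is
$6n(E;-\Delta_t+|t|^2-\lambda)$, where $t\in\R^2$.

\vskip0.2cm
Several questions are not settled here. We have not studied the
resolvent at the thresholds, and we do not know whether eigenvalues
can accumulate there for \eqref{int.reg}. The embedded eigenvalues of
Theorem~\ref{main.p} are protected by a symmetry. We expect that they
are absent for a generic $U$ when $L_\lambda$ has a negative
eigenvalue, but we have no proof. Singular profiles $W$, in particular
that of Smilansky's original model, are excluded by (V1).

\appendix
\section{Proof of Theorem~\ref{aux.t}}\label{ap}
We omit the index $j$. If $\gamma=0$ or $\beta=0$, the potential is
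constant and the statement on the spectrum is classical. If the
channel belongs to $\CC$ but is not open, the kernel of $G(\La)$ is
continuous in $\La$, is bounded by $Ce^{-c|r-r'|}$, and is real for
$\La\in I$. All the claims are then immediate.

Let the channel be open. If $\gamma=0$, we replace $\beta$ by $0$. Put
$p=(\La-\gamma r^{2\beta})^{1/2}$. For $r\ge r_0$, with $r_0$ large,
\[
C^{-1}r^\beta\le\re p\le|p|\le Cr^\beta,\qquad
\im p=\frac{\im\La}{2\re p}\ge0,
\]
and also $p'p^{-2}=O(r^{-1})$ and $p^{-1/2}(p^{-1/2})''=O(r^{-2})$.
Put $\vartheta(r)=\int_{r_0}^rp$. The function $\im\vartheta$ is
non-decreasing, so the Liouville--Green approximation
\cite[Chapter 6]{Ol} applies on $[r_0,\infty)$. It gives a solution
with
\[
h_0=p^{-1/2}e^{i\vartheta}(1+o(1)),\qquad
h_0'=ip^{1/2}e^{i\vartheta}(1+o(1)),\qquad r\to\infty,
\]
uniformly in $\La\in\Pi$. This solution comes from a Volterra equation
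and depends continuously on $\La$. The same approximation shows that
the solution $\varphi$ with $\varphi(1)=0$, $\varphi'(1)=1$ satisfies
$|\varphi|\le C|p|^{-1/2}e^{\im\vartheta}$ for $r\ge r_0$.

For $\im\La>0$ the formula for $\im p$ shows that $h_0\in\tL^2$, and
$h_0(1)\ne0$ because the operator is self-adjoint. For $\La=E$ we have
$\im(h_0'\overline{h_0})\equiv1$, and again $h_0(1)\ne0$. In this case
every non-zero real solution has the form
\[
Ap^{-1/2}\bigl(\cos(\vartheta+\vartheta_0)+o(1)\bigr),\qquad A\ne0.
\]
Since $\int^\infty p^{-1}dr=\infty$, no non-zero solution lies in
$\tL^2$.

Put $h=h_0/h_0(1)$. The kernel of $G(\La)$ is
$\varphi(\min(r,r'))\,h(\max(r,r'))$. It is uniformly bounded and is
continuous in $\La\in\Pi$. Hence $r^{-\mu}G(\La)r^{-\mu}$ is continuous
in the Hilbert--Schmidt norm. The Weyl function $h'(1;\La)$ is
continuous on $\Pi$, and
\[
w:=\im h'(1;E)=|h_0(1)|^{-2}>0 .
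\]
This proves the statement on the spectrum in the remaining case
$\Theta=-\infty$.

For $\La=E$ we have $\im h=w\varphi$, so that $|\varphi|\le C|h|\le C$.
The imaginary part of the kernel is $w\varphi(r)\varphi(r')$. This
gives (a) with $c(q)=\int_1^\infty\varphi q\,dr$. Further,
\[
(G(E)q)(r)-c(q)h(r)=\int_r^\infty
\bigl(\varphi(r)h(r')-h(r)\varphi(r')\bigr)q(r')\,dr',
\]
and the right-hand side is bounded by $C|h(r)|\int_r^\infty|q|$. This
completes the proof of (d). It also gives (b), by Hardy's inequality
\[
\Bigl\|\int_r^\infty|q|\Bigr\|_{\nu-1}\le\frac2{2\nu-1}\|q\|_\nu,
\qquad\nu>1/2 .
\]
Under the assumptions of (c), $v=G(E)q+c'\varphi$ for some constant
$c'$. By the last inequality with $\nu=1$, the solution
$c(q)h+c'\varphi$ belongs to $\tL^2$, and so it is zero. As $h(1)=1$
and $\varphi(1)=0$, we get $c(q)=c'=0$. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger
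operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa (4)
\textbf{2} (1975), 151--218.

\bibitem{BE1} D. Barseghyan and P. Exner, \emph{A regular version of
Smilansky model}, J. Math. Phys. \textbf{55} (2014), 042104.

\bibitem{BE2} D. Barseghyan and P. Exner, \emph{A regular analogue of
the Smilansky model: spectral properties}, Rep. Math. Phys.
\textbf{80} (2017), 177--192.

\bibitem{BEKT} D. Barseghyan, P. Exner, A. Khrabustovskyi and
M. Tater, \emph{Spectral analysis of a class of Schr\"odinger
operators exhibiting a parameter-dependent spectral transition},
J. Phys. A \textbf{49} (2016), 165302.

\bibitem{BiEn} M. Sh. Birman and S. B. Entina, \emph{The stationary
method in the abstract theory of scattering}, Izv. Akad. Nauk SSSR
Ser. Mat. \textbf{31} (1967), 401--430.

\bibitem{DS} E. B. Davies and B. Simon, \emph{Spectral properties of
Neumann Laplacian of horns}, Geom. Funct. Anal. \textbf{2} (1992),
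105--117.

\bibitem{dWLN} B. de Wit, M. L\"uscher and H. Nicolai, \emph{The
supermembrane is unstable}, Nuclear Phys. B \textbf{320} (1989),
135--159.

\bibitem{ES} W. D. Evans and M. Solomyak, \emph{Smilansky's model of
irreversible quantum graphs. I. The absolutely continuous spectrum},
J. Phys. A \textbf{38} (2005), 4611--4627.

\bibitem{Ex} P. Exner, \emph{Schr\"odinger operators with a switching
effect}, in: Mathematical Modelling, Optimization, Analytic and
Numerical Solutions, Springer, Singapore, 2020.

\bibitem{EB} P. Exner and D. Barseghyan, \emph{Spectral estimates for
a class of Schr\"odinger operators with infinite phase space and
potential unbounded from below}, J. Phys. A \textbf{45} (2012),
075204.

\bibitem{EL} P. Exner and J. Lipovsk\'y, \emph{Smilansky--Solomyak
model with a $\delta'$-interaction}, Phys. Lett. A \textbf{382}
(2018), 1207--1213.

\bibitem{G} I. Guarneri, \emph{Irreversible behaviour and collapse of
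wave packets in a quantum system with point interactions}, J. Phys. A
\textbf{44} (2011), 485304.

\bibitem{Lu} D. Lundholm, \emph{Weighted supermembrane toy model},
arXiv:0904.4517.

\bibitem{NS} S. N. Naboko and M. Solomyak, \emph{On the absolutely
continuous spectrum in a model of an irreversible quantum graph},
Proc. London Math. Soc. (3) \textbf{92} (2006), 251--272. Theorem
numbers refer to the arXiv version.

\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special
Functions}, Academic Press, New York, 1974.

\bibitem{Q} M. Qi, \emph{The matrix in pieces: complete BFSS
scattering at finite rank}, arXiv:2611.31649.

\bibitem{Si} B. Simon, \emph{Some quantum operators with discrete
spectrum but classically continuous spectrum}, Ann. Physics
\textbf{146} (1983), 209--220.

\bibitem{Sm} U. Smilansky, \emph{Irreversible quantum graphs}, Waves
Random Media \textbf{14} (2004), S143--S153.

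\bibitem{W} J. Weidmann, \emph{The virial theorem and its application
to the spectral theory of Schr\"odinger operators}, Bull. Amer. Math.
Soc. \textbf{73} (1967), 452--456.

\bibitem{Y} D. R. Yafaev, \emph{Mathematical Scattering Theory:
General Theory}, Amer. Math. Soc., Providence, RI, 1992.

\end{thebibliography}

\end{document}
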